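\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Isolated singularities of cooperative critical systems]{Isolated singularities of cooperative critical systems: radial asymptotics and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which solutions to cooperative gradient systems with critical growth are asymptotic to radial solutions near an isolated singularity, as they are in the scalar theorem of Caffarelli, Gidas and Spruck. Radial solutions to such systems can be quasiperiodic, and no classification of them is available. In dimensions three and four, we prove that every positive solution agrees with a radial solution up to a factor $1+O(|x|)$ in each component. This covers the cubic Schr\"odinger system in $\R^4$ with any number of components and any symmetric cooperative coupling. In every dimension $n\geqslant5$, we construct a system in the same class with a singular solution that is asymptotic to no radial solution. Both results come from comparing the decay of the radial Jacobi fields with the error made in averaging the system over spheres.
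\end{abstract}

\maketitle
\tableofcontents

\section{Description of the results}

We study positive solutions $u=(u_1,\dots,u_k)\in C^2(B_1^*,\R^k)$ to the critical system
\begin{equation}\label{S}\tag{$\mathcal S$}
-\Delta u_i=F_i(u)\quad\text{in}\quad B_1^*:=B_1\setminus\{0\}\subset\R^n,\qquad F=\nabla G .
\end{equation}
Throughout, $n\geqslant3$, $p=\frac{n+2}{n-2}$ and $\gamma=\frac{n-2}{2}$. The potential $G\in C^3([0,\infty)^k\setminus\{0\})$ is homogeneous of degree $p+1$. Inequalities between vectors are componentwise, and a bar denotes the average over spheres centered at the origin. We use two hypotheses:
\begin{itemize}
\item[(H1)] $G>0$ and $\partial_i\partial_jG\geqslant0$ for all $i,j$ on $[0,\infty)^k\setminus\{0\}$;
\item[(H2)] the function $\ell\mapsto G(e^{\ell_1},\dots,e^{\ell_k})$ is convex on $\R^k$.
\end{itemize}
Both hold for $G=|u|^{p+1}$. When $n=3,4$, they also hold for every homogeneous polynomial of degree $p+1$ that has nonnegative coefficients and contains all the pure powers $u_i^{p+1}$.

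Our first result says that in low dimensions each singularity is modeled on a single radial solution.

\begin{theorem}\label{thm1}
Assume that $n=3$ and {\rm(H1)} holds, or that $n=4$ and {\rm(H1)}, {\rm(H2)} hold. Let $u$ be a positive solution to \eqref{S}. Then there is a positive radial solution $U$ to the same system in some punctured ball $B_{r_0}^*$ such that
\begin{equation}\label{asymp}
u_i(x)=(1+O(|x|))\,U_i(|x|)\quad\text{as}\quad x\to0,\qquad i=1,\dots,k .
\end{equation}
One can choose $U$ so that $\bar u(r)-U(r)=O(r^{2-\gamma})$, and this property determines $U$ near the origin.
\end{theorem}

Our second result shows that the restriction on the dimension is sharp.

\begin{theorem}\label{thm2}
For every $n\geqslant5$ there exist a smooth potential $G$ satisfying {\rm(H1)} and {\rm(H2)}, with $k=n+2$, and a solution $u$ to \eqref{S} with $C^{-1}\leqslant|x|^\gamma u_i\leqslant C$ for all $i$, such that
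\[
\limsup_{x\to0}|x|^{\gamma}\,|u(x)-U(|x|)|>0
\]
for every nonnegative radial solution $U$ defined in a punctured neighborhood of the origin.
\end{theorem}

The main examples for Theorem~\ref{thm1} are the critical coupled Schr\"odinger systems
\begin{equation}\label{NLS}
-\Delta u_i=\sum_{j=1}^k\beta_{ij}\,u_j^{\frac{n}{n-2}}u_i^{\frac{2}{n-2}},\qquad \beta_{ij}=\beta_{ji}\geqslant0,\quad\beta_{ii}>0 .
\end{equation}

\begin{corollary}
If $n=3$ or $n=4$, every positive solution to \eqref{NLS} in $B_1^*$ satisfies \eqref{asymp}, whatever the number of components and the size of the coefficients.
\end{corollary}

\begin{remark}
(i) The rate in \eqref{asymp} is optimal already for $k=1$, as the deformed Fowler solutions in \cite{KMPS} show.

(ii) The model $U$ is a solution near the origin. If $e^{-\gamma t}U(e^{-t})$ is periodic, or quasiperiodic and bounded away from zero in each component, then $U$ extends to a positive solution in $\R^n\setminus\{0\}$. We do not claim such an extension in general.

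(iii) The solution in Theorem~\ref{thm2} is asymptotic to its spherical average, by Proposition~\ref{estimates} below. It is this average that fails to follow a radial solution.
\end{remark}

Let us place these results in the literature. The scalar case is due to L. A. Caffarelli, B. Gidas and J. Spruck \cite{CGS}, with refinements by N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen \cite{KMPS}.

\begin{theoremletter}
Let $u>0$ solve $-\Delta u=u^p$ in $B_1^*$, $n\geqslant3$, with a non-removable singularity. Then $u=(1+O(|x|))U$ for a Fowler solution $U=|x|^{-\gamma}V(-\ln|x|)$, where $V$ is positive and periodic.
\end{theoremletter}

The rotationally invariant system was treated by R. Caju, J. M. do \'O and A. Silva Santos \cite{COS}; see also M. Ghergu, S. Kim and H. Shahgholian \cite{GKS}.

\begin{theoremletter}
Let $u\geqslant0$ solve $-\Delta u=|u|^{p-1}u$ in $B_1^*$, $n\geqslant3$, with a non-removable singularity. Then $|x|^\gamma|u-\Lambda U|\to0$ as $x\to0$, for a unit vector $\Lambda\geqslant0$ and a scalar Fowler solution $U$.
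\end{theoremletter}

J. H. Andrade and J. M. do \'O \cite{AO} studied the fourth order version of this system. In these works the limit solutions are classified first, and they are periodic. Classifications of this kind have recently been obtained for the polyharmonic equation \cite{K}, the boundary Yamabe equation \cite{JLX} and the critical Lane--Emden system \cite{HJZZ}. For the scalar equation on a non-flat background, Fowler asymptotics hold exactly up to dimension $29$ \cite{HJWXZ}. The failure in Theorem~\ref{thm2} has a different cause, since \eqref{S} is flat and conformally invariant.

For other couplings the picture changes. Z. Chen and C.-S. Lin \cite{CL15} studied \eqref{NLS} with $k=2$ in the punctured space, as a preparation for the problem in the punctured ball. In dimension four, Z. Chen, J. Wei and H. Yang \cite{CWY} have now found non-synchronized periodic solutions, quasiperiodic solutions, and transverse intersections of stable and unstable manifolds. Thus the Pohozaev invariant no longer identifies the limit orbit. To our knowledge, it was open whether local solutions are nevertheless asymptotic to radial ones, even for two cubic equations in $\R^4$.

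We take from \cite{AO}, which follows \cite{KMPS}, the idea of deciding the asymptotics through a priori estimates and the growth of the Jacobi fields. There the growth is obtained from Floquet theory around a periodic solution. Here we estimate it along the spherical average of $u$ itself, with no information on its dynamics. Write $v(t,\theta)=e^{-\gamma t}u(e^{-t}\theta)$.

\begin{proposition}\label{growth}
Under the hypotheses of Theorem~\ref{thm1}, there exist $\nu<2$ and $T,C>0$ such that every solution to $\phi''-\gamma^2\phi+\nabla^2G(\bar v)\phi=0$ satisfies
\[
|\phi(t)|+|\phi'(t)|\leqslant Ce^{\nu(s-t)}\big(|\phi(s)|+|\phi'(s)|\big)\quad\text{for}\quad T\leqslant t\leqslant s .
\]
\end{proposition}

The a priori estimates hold in all dimensions. Their proof is the usual method of moving spheres, as in \cite{LZ,JX,AO}.

\begin{proposition}\label{estimates}
Let $n\geqslant3$, assume {\rm(H1)}, and let $u$ be a positive solution to \eqref{S}. Then, for $0<|x|<1/2$ and all $i$,
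\[
C^{-1}\leqslant u_i(x)\leqslant C|x|^{-\gamma}\quad\text{and}\quad u_i(x)=(1+O(|x|))\,\bar u_i(|x|).
\]
\end{proposition}

It follows that $\bar v$ solves the radial system up to an error $O(e^{-2t})$. By Proposition~\ref{growth}, this error decays faster than any nonzero radial Jacobi field, so it can be removed by integrating from infinity. This last step is an instance of a known shadowing principle \cite{BH}.

Constant solutions explain the critical dimension. There the exponents of the radial Jacobi fields are at most $\sqrt{n(n-2)/2}$ under (H1), and at most $(n-2)/\sqrt2$ under (H2), by Lemma~\ref{hessian}. Each of these numbers exceeds $2$ exactly when $n\geqslant5$. To prove Theorem~\ref{thm2}, we design a system with a homoclinic loop at an equilibrium of exponent $2.1$. A decaying nonradial mode then drives the solution around the loop infinitely often, at times so far apart that no radial solution can follow it. A competition of rates of this type is known for the prescribed scalar curvature equation \cite{CL99}. The splitting of the loop is measured by a Melnikov integral \cite{GH}.

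Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:linear} and~\ref{sec:apriori} prove Propositions~\ref{growth} and~\ref{estimates}. The former uses the latter, whose proof is independent. Theorem~\ref{thm1} is proved in Section~\ref{sec:local} and Theorem~\ref{thm2} in Section~\ref{sec:failure}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure of the nonlinearity}
Assume (H1) and set $F(0)=0$. Then $F$ is $C^1$ on $[0,\infty)^k$, homogeneous of degree $p$, nonnegative, and nondecreasing in each variable. In particular, $F_i(\xi)\geqslant(p+1)G(e_i)\xi_i^p$, where $e_i$ is the $i$-th coordinate vector.

\begin{lemma}\label{hessian}
For $\xi>0$ let $\mathsf D(\xi)=\diag(F_i(\xi)/\xi_i)$. Under {\rm(H1)} we have $-p\mathsf D\leqslant\nabla^2G\leqslant p\mathsf D$ as quadratic forms. Moreover, {\rm(H2)} is equivalent to $\nabla^2G\geqslant-\mathsf D$.
\end{lemma}

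\begin{proof}
Multiply $2|\phi_i\phi_j|\leqslant\phi_i^2\xi_j/\xi_i+\phi_j^2\xi_i/\xi_j$ by $\partial_i\partial_jG\geqslant0$, sum, and use Euler's identity $\sum_j\xi_j\partial_jF_i=pF_i$. For the second statement, the Hessian of the function in (H2) is $\diag(\xi)(\nabla^2G+\mathsf D)\diag(\xi)$, with $\xi_i=e^{\ell_i}$.
\end{proof}

\subsection{Kelvin transform}
System \eqref{S} is invariant under the dilations $u\mapsto r^\gamma u(r\,\cdot)$ and under
\[
u_{x,\mu}(y)=\Big(\frac{\mu}{|y-x|}\Big)^{n-2}u\Big(x+\frac{\mu^2(y-x)}{|y-x|^2}\Big).
\]
Given $y\neq y'$ and $\ell>0$, put
\begin{equation}\label{sphere}
x=y'+\ell\,\frac{y'-y}{|y'-y|},\qquad\mu^2=\ell(\ell+|y-y'|).
\end{equation}
Then $y$ lies outside $\overline{B_\mu(x)}$, its inverse point is $y'$, and
\begin{equation}\label{twopoints}
u_{x,\mu}(y)=(1+|y-y'|/\ell)^{-\gamma}u(y').
\end{equation}
If $|y|=|y'|$, then also $|x|^2=|y|^2+\mu^2$.

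\subsection{Cylindrical transformation and Pohozaev invariant}
The function $v$ satisfies
\begin{equation}\label{cyl}
v_{tt}+\Delta_\theta v-\gamma^2v+F(v)=0\quad\text{on}\quad(0,\infty)\times\mathbb S^{n-1}.
\end{equation}
Radial solutions correspond to solutions to
\begin{equation}\label{ODE}
V''-\gamma^2V+F(V)=0 .
\end{equation}
Their Pohozaev invariant is the conserved energy $\mathcal P(V)=\frac12|V'|^2-\frac{\gamma^2}2|V|^2+G(V)$.

For $t\geqslant1$, Proposition~\ref{estimates} reads
\begin{equation}\label{cylest}
C^{-1}e^{-\gamma t}\leqslant v_i\leqslant C,\qquad v_i=(1+O(e^{-t}))\bar v_i .
\end{equation}
Let $\bar F$ be the spherical average of $F(v)$, so that $-\bar v''+\gamma^2\bar v=\bar F$. Then
\begin{equation}\label{error}
\bar F_i=(1+O(e^{-t}))F_i(\bar v)\qquad\text{and}\qquad\bar F-F(\bar v)=O(e^{-2t}).
\end{equation}
The first relation follows from monotonicity and homogeneity. The second follows from Taylor's formula, because $v-\bar v$ has zero average and the remainder is $O(|\bar v|^pe^{-2t})$.

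\subsection{Linearized operator}
We set
\[
H(t)=\nabla^2G(\bar v(t)),\qquad\mathcal L\phi=\phi''-\gamma^2\phi+H\phi,\qquad D_i=\bar F_i/\bar v_i>0,\qquad D=\diag(D_i).
\]
The matrix $H$ is bounded. We call the solutions to $\mathcal L\phi=0$ radial Jacobi fields.

\section{Linear analysis}\label{sec:linear}

In this section we prove Proposition~\ref{growth}, and we assume the hypotheses of Theorem~\ref{thm1}. Lemma~\ref{hessian} compares $H$ with the diagonal matrix $D$. Each $D_i$ is in turn controlled because $-\partial_t^2+\gamma^2-D_i$ has the positive solution $\bar v_i$.

\subsection{Bounds for the diagonal potentials}
Let $\Gamma(t)=e^{-\gamma|t|}/(2\gamma)$ be the Green function of $-\partial_t^2+\gamma^2$ on $\R$. For $0\leqslant R\in L^1(\R)$, denote by $\|R\|_i$ the norm of the operator on $L^2(T,\infty)$ with kernel
\[
D_i(t)^{1/2}R(s-t)D_i(s)^{1/2}.
\]
This quantity is nondecreasing in $R$ and nonincreasing in $T$.

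\begin{lemma}\label{green}
If $T$ is large, then $D_i$ is bounded on $[T,\infty)$, and $\|\Gamma*\mathfrak m\|_i\leqslant\mathfrak m(\R)$ for every finite positive measure $\mathfrak m$.
\end{lemma}

\begin{proof}
The function $e^{\gamma t}(\gamma\bar v_i-\bar v_i')$ has derivative $e^{\gamma t}\bar F_i>0$. It is eventually positive, since otherwise $\bar v_i'\geqslant\gamma\bar v_i$ everywhere and $\bar v_i$ would be unbounded. As $\bar v_i$ and $\bar F_i$ are bounded,
\begin{equation}\label{rep}
\bar v_i(t)=\int_T^\infty\Gamma(t-s)\bar F_i(s)\ud s+\frac{\gamma\bar v_i(T)-\bar v_i'(T)}{2\gamma}\,e^{-\gamma(t-T)}\qquad(t\geqslant T),
\end{equation}
and the last term is positive for large $T$. Hence $|\bar v_i'|\leqslant\gamma\bar v_i$ for all $i$. By \eqref{error}, monotonicity and homogeneity, $\bar F_i(s)\geqslant C^{-1}\bar F_i(t)$ for $s\in[t,t+1]$. Inserting this in \eqref{rep} gives $D_i\leqslant C$.

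Formula \eqref{rep} also shows that Schur's test applies with the function $D_i^{1/2}\bar v_i$, and it gives $\|\Gamma\|_i\leqslant1$. Extend $D_i$ by zero to $t<T$, and let $A=(-\partial_t^2+\gamma^2)^{-1/2}D_i^{1/2}$ on $L^2(\R)$. We have just shown that $\|A^*A\|\leqslant1$. The operator associated with a translate of $\Gamma$ is $A^*SA$, where $S$ is a translation, so its norm is at most one as well. Integrating with respect to $\mathfrak m$ finishes the proof.
\end{proof}

For $\nu>\gamma$, let $R_\nu(\tau)=\gamma^{-1}e^{-\nu\tau}\sinh(\gamma\tau)$ if $\tau>0$, and $R_\nu(\tau)=0$ otherwise.

\begin{lemma}\label{kernel}
For $T$ as above, $\|R_2\|_i\leqslant27^{-1/2}<\frac15$ if $n=3$, and $\|R_2\|_i\leqslant\frac25(1+\ln\frac54)<\frac12$ if $n=4$.
\end{lemma}

\begin{proof}
Let $\tau>0$ and $x=e^{-\tau}$. If $n=3$, then $R_2=x^{3/2}-x^{5/2}$. Since $x-x^2\leqslant\frac14$ and $x^2-x^3\leqslant\frac4{27}$,
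\[
R_2(\tau)\leqslant\min\{\tfrac14e^{-\tau/2},\tfrac4{27}e^{\tau/2}\}=27^{-1/2}\,\Gamma(\tau-\tau_0),\qquad\tau_0=\ln\tfrac{27}{16}.
\]
If $n=4$, then $R_2=\frac12(x-x^3)\leqslant\frac1{3\sqrt3}<\frac15$ and $x^2-x^4\leqslant\frac14$. Thus
\[
R_2(\tau)\leqslant Q(\tau):=\min\{\tfrac12e^{-\tau},\tfrac18e^{\tau},\tfrac15\}=\min\{\tfrac14e^{-|\tau-\ln2|},\tfrac15\}.
\]
As a minimum of supersolutions, $Q$ satisfies $\mathfrak m:=Q-Q''\geqslant0$ on $\R$. Moreover, $Q=\Gamma*\mathfrak m$ and $\mathfrak m(\R)=\int Q=\frac25(1+\ln\frac54)$. In both cases we conclude by Lemma~\ref{green}.
\end{proof}

\subsection{Growth properties of the Jacobi fields}

\begin{lemma}\label{carleman}
There exist $\nu\in(\gamma,2)$ and $T,C>0$ such that
\[
\|e^{\nu t}\phi\|_{L^2(T,\infty)}\leqslant C\|e^{\nu t}\mathcal L\phi\|_{L^2(T,\infty)}
\]
for every $\phi\in C^2([T,\infty),\R^k)$ that vanishes for large $t$.
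\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} Choice of $T$ and $\nu$.

Write $H-(n-3)D=D^{1/2}K(t)D^{1/2}$. By Lemma~\ref{hessian} and \eqref{error}, up to factors $1+o(1)$ we have $-5D\leqslant H\leqslant5D$ if $n=3$, and $-D\leqslant H\leqslant3D$ if $n=4$. Therefore $\limsup_{t\to\infty}\|K(t)\|$ is at most $5$ in the first case and at most $2$ in the second. By Lemma~\ref{kernel}, for large $T$ the inequality
\begin{equation}\label{small}
\sup_{t\geqslant T}\|K(t)\|\cdot\max_i\|R_\nu\|_i<1
\end{equation}
holds with $\nu=2$. Since $D$ is bounded and $\nu\mapsto R_\nu\in L^1$ is continuous, it holds for some $\nu<2$.

\noindent{\bf Step 2:} The estimate.

Let $f=\mathcal L\phi$. Then
\[
\phi_i''-\gamma^2\phi_i+(n-3)D_i\phi_i=\psi_i,\qquad\psi:=f-D^{1/2}KD^{1/2}\phi .
\]
Thus $\phi_i(t)=\int_t^\infty E_i(t,s)\psi_i(s)\ud s$, where $E_i(\cdot,s)$ solves the homogeneous scalar equation with value $0$ and derivative $-1$ at $s$. We claim that
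\[
0\leqslant E_i(t,s)\leqslant\gamma^{-1}\sinh(\gamma(s-t)).
\]
For $n=3$ the upper bound is an equality. For $n=4$ we have $E_i(t,s)=\bar v_i(t)\bar v_i(s)\int_t^s\bar v_i^{-2}\geqslant0$, and hence
\[
E_i(t,s)=\sinh(s-t)-\int_t^s\sinh(\tau-t)D_i(\tau)E_i(\tau,s)\ud\tau\leqslant\sinh(s-t).
\]
Consequently $w=e^{\nu t}\phi$ satisfies
\begin{equation}\label{volterra}
|w_i(t)|\leqslant\int_t^\infty R_\nu(s-t)\Big(e^{\nu s}|f_i|+D_i^{1/2}\big|(KD^{1/2}w)_i\big|\Big)\ud s .
\end{equation}
Multiply by $D_i(t)^{1/2}$ and take the norm in $L^2((T,\infty),\R^k)$. By \eqref{small} the last term is absorbed, and we get $\|D^{1/2}w\|\leqslant C\|e^{\nu t}f\|$. Young's inequality in \eqref{volterra} then bounds $\|w\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
Since $H$ is bounded, the values of $|\phi|+|\phi'|$ on an interval of length one are comparable to each other and to the $L^2$ norm of $\phi$ there, with uniform constants. We may thus assume $t\leqslant s-1$. Apply Lemma~\ref{carleman} to $\chi(\cdot-s)\phi$, where $\chi$ is a fixed cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The right-hand side is at most $Ce^{\nu s}(|\phi(s)|+|\phi'(s)|)$. The left-hand side is at least $C^{-1}e^{\nu t}(|\phi(t)|+|\phi'(t)|)$.
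\end{proof}

\section{Qualitative properties and a priori estimates}\label{sec:apriori}

Here we prove Proposition~\ref{estimates}. After a dilation, $u$ is a solution in $B_2^*$. The minimum principle for superharmonic functions that are bounded from below ignores a puncture, as one sees by adding a small multiple of $|x|^{2-n}$. In particular, $u_i\geqslant c_*>0$ in $\overline{B_1}\setminus\{0\}$ for all $i$.

\subsection{Moving spheres}

\begin{lemma}\label{moving}
Let $0<\bar\mu<|x|<1/4$, and suppose that $|u_{x,\mu}|<c_*$ on $\partial B_1$ for $0<\mu\leqslant\bar\mu$. Then $u_{x,\mu}\leqslant u$ in $\Sigma_\mu:=B_1^*\setminus\overline{B_\mu(x)}$ for $0<\mu\leqslant\bar\mu$.
\end{lemma}

\begin{proof}
Choose $r_1<\bar\mu$ so that $r^\gamma u_i(x+r\theta)$ increases on $(0,r_1]$ for all $i$ and $\theta$. This gives the inequality when $\mu<|y-x|\leqslant r_1$. When $|y-x|\geqslant r_1$ and $\mu$ is small, $|u_{x,\mu}(y)|\leqslant C\mu^{n-2}<c_*$. So the inequality holds for all small $\mu$.

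Let $(0,\mu_*]$ be the largest interval in $(0,\bar\mu]$ on which it holds, and suppose that $\mu_*<\bar\mu$. By the monotonicity of $F$, each component of $u-u_{x,\mu_*}\geqslant0$ is superharmonic in $\Sigma_{\mu_*}$. It is also positive on $\partial B_1$. By Hopf's lemma, its radial derivative on $\partial B_{\mu_*}(x)$ is positive. By the minimum principle, it has a positive lower bound outside any neighborhood of that sphere, including near the origin. Since $u_{x,\mu}$ depends continuously on $\mu$ in $C^1(\overline{\Sigma_{\mu_*}})$, the inequality persists for $\mu$ slightly larger than $\mu_*$. This is a contradiction.
\end{proof}

\subsection{Upper bound and asymptotic symmetry}

\begin{proof}[Proof of Proposition~\ref{estimates}]
\noindent{\bf Claim 1:} $|u(x)|\leqslant C|x|^{-\gamma}$.

Otherwise there are $x_j\to0$ with $|x_j|^\gamma|u(x_j)|\to\infty$. Let $y_j$ maximize $(|x_j|/2-|y-x_j|)^\gamma|u(y)|$ on $B_{|x_j|/2}(x_j)$, and set
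\[
2d_j=|x_j|/2-|y_j-x_j|,\qquad\varrho_j=|u(y_j)|^{-1/\gamma}.
\]
Then $d_j/\varrho_j\to\infty$ and $|u|\leqslant2^\gamma\varrho_j^{-\gamma}$ in $B_{d_j}(y_j)$. A subsequence of $\varrho_j^\gamma u(y_j+\varrho_j\cdot)$ converges in $C^2_{\rm loc}(\R^n)$ to a solution $w\geqslant0$ with $|w(0)|=1$.

Fix $z\in\R^n$ and $R>0$. For $x=y_j+\varrho_jz$ and $\mu\leqslant R\varrho_j$, we have $|u_{x,\mu}|\leqslant C\varrho_j^{\gamma}$ on $\partial B_1$ when $j$ is large. Lemma~\ref{moving} applies, and in the limit $w_{z,R}\leqslant w$ outside $B_R(z)$. Letting $\ell\to\infty$ in \eqref{twopoints}, we find $w(y')\leqslant w(y)$ for all $y,y'$. Thus $w$ is constant and $F(w)=0$. This contradicts $w\cdot F(w)=(p+1)G(w)>0$.

\noindent{\bf Claim 2:} $u_i=(1+O(|x|))\bar u_i$.

Let $\mu<|x|<1/4$. The inverse of a point of $\partial B_1$ lies within $2|x|^2$ of $x$, so Claim~1 gives $|u_{x,\mu}|\leqslant C|x|^\gamma$ on $\partial B_1$. Hence there is $\ell>0$ such that Lemma~\ref{moving} applies whenever $\mu<|x|\leqslant2\ell$. If $|y|=|y'|=r\leqslant\ell$, the sphere \eqref{sphere} satisfies this condition. By \eqref{twopoints}, $u(y')\leqslant(1+2r/\ell)^\gamma u(y)$, which proves the claim.
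\end{proof}

\section{Local asymptotic behavior}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $T'\geqslant T$, let $\mathcal X$ be the space of continuous maps on $[T',\infty)$ with finite norm $\|\phi\|=\sup e^{2t}|\phi(t)|$.

\noindent{\bf Step 1:} For $f\in\mathcal X$, the equation $\mathcal L\phi=f$ has a unique solution in $\mathcal X$, and $\|\phi\|\leqslant C\|f\|$ with $C$ independent of $T'$.

Let $E(\cdot,s)$ be the matrix of Jacobi fields with value $0$ and derivative $-I$ at $s$. By Proposition~\ref{growth}, $|E|+|\partial_tE|\leqslant Ce^{\nu(s-t)}$. Since $\nu<2$, the formula $\phi(t)=\int_t^\infty E(t,s)f(s)\ud s$ gives a solution with the stated bound. A Jacobi field in $\mathcal X$ also has $\phi'=O(e^{-2t})$, so it vanishes, as we see by letting $s\to\infty$ in Proposition~\ref{growth}.

\noindent{\bf Step 2:} Construction and uniqueness of the radial solution.

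The map $V=\bar v+\phi$ solves \eqref{ODE} if and only if
\begin{equation}\label{fixed}
\mathcal L\phi=\big[\bar F-F(\bar v)\big]-\big[F(\bar v+\phi)-F(\bar v)-H\phi\big].
\end{equation}
By \eqref{error}, the first bracket is bounded in $\mathcal X$ uniformly in $T'$. Fix a large $A$. If $\|\phi\|\leqslant A$, then \eqref{cylest} and $\gamma\leqslant1$ give
\begin{equation}\label{relative}
|\phi_i|\leqslant CAe^{-(2-\gamma)t}\,\bar v_i\leqslant CAe^{-t}\,\bar v_i .
\end{equation}
So $\bar v+\phi>0$ if $T'$ is large. As $p\geqslant3$, the second derivatives of $F$ are bounded on bounded sets. Hence the second bracket in \eqref{fixed}, which vanishes at $\phi=0$, has Lipschitz constant $O(Ae^{-2T'})$ on the ball $\|\phi\|\leqslant A$. For large $T'$, Step~1 and the contraction principle give exactly one solution to \eqref{fixed} in this ball. Since $A$ can be taken arbitrarily large, two solutions that are $O(e^{-2t})$ coincide for large $t$.

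Set $U(r)=r^{-\gamma}V(-\ln r)$. Then $\bar u-U=O(r^{2-\gamma})$, and \eqref{asymp} follows from \eqref{relative} and Proposition~\ref{estimates}.
\end{proof}

\section{Failure of radial asymptotics in higher dimensions}\label{sec:failure}

We now prove Theorem~\ref{thm2}. Let $n\geqslant5$ and $k=n+2$, and fix
\[
\lambda=\frac{21}{10},\qquad\rho=\frac{101}{100},\qquad\vartheta=1-\frac{2\rho}\lambda=\frac4{105},\qquad h=\gamma^2+n-1-\rho^2 .
\]
Note that $p\gamma^2=h+\rho^2-1$.

\subsection{The potential}
Equip $\R^k$ with the scalar product $\frac1k\sum\xi_i\xi_i'$. The vectors
\[
\mathbf e=(1,\dots,1),\qquad\mathbf f=\sqrt{k/2}\,(1,-1,0,\dots,0)
\]
are orthonormal. Let $\Pi_{\mathbf e},\Pi_{\mathbf f}$ be the projections onto them, and identify $\{\mathbf e,\mathbf f\}^\perp$ isometrically with $\R^n$. We write $\xi=a\mathbf e+\zeta$, where $\zeta=c\mathbf f+B=(c,B)$ and $B\in\R^n$. Observe that $a>0$ on $[0,\infty)^k\setminus\{0\}$.

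Let $\mathcal K$ be the set of symmetric operators $S$ on $\mathbf e^\perp$ such that $S>-\gamma^2$ and all entries of the $k\times k$ matrix $p\gamma^2\Pi_{\mathbf e}+S$ are positive. This set is open and convex, and it contains $0$.

For $m\in[0.99,1]$, let
\[
W(c)=\tfrac{\lambda^2}2(c^2-2c^3+mc^4)\quad\text{near }[0,1].
\]
On $[0,1]$ we have $-2.3<W''\leqslant4.41$. By cutting off $W''$, we extend $W$ to $\R$, smoothly in $(c,m)$, with $-2.5\leqslant W''\leqslant4.45$.

\begin{lemma}\label{potential}
There exist $\eta>0$ and a compactly supported function $g(c,B)$, smooth in $(c,B,m)$ and radial in $B$, with
\begin{equation}\label{g}
g=\tfrac{\gamma^2}2c^2-W(c)+\tfrac h2|B|^2-\tfrac\eta2c^2|B|^2\quad\text{for}\quad|(c,B)|\leqslant2,
\end{equation}
such that, for all $m$ and all sufficiently small $\varepsilon>0$, the potential
\[
G(\xi)=k\,a^{p+1}\Big[\frac{\gamma^2}{p+1}+\varepsilon^2g\Big(\frac{\zeta}{\varepsilon a}\Big)\Big]
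\]
satisfies {\rm(H1)} and {\rm(H2)}.
\end{lemma}

\begin{proof}
Let $g_0$ be the sum of the first three terms in \eqref{g}, and put $\sigma=\gamma^2-W''(c)$. Since $n\geqslant5$, we have $2\gamma^2\geqslant4.5$ and $h>\gamma^2+2.9$. Thus $\sigma$ stays in a compact subset of $(-\gamma^2,h)\subset(-h,h)$. Now
\[
p\gamma^2\Pi_{\mathbf e}+\nabla^2g_0=(\rho^2-1)\Pi_{\mathbf e}+\big[hI-(h-\sigma)\Pi_{\mathbf f}\big].
\]
The entries of $\Pi_{\mathbf e}$ equal $1/k$, and those of the bracket are $0$, $h$ and $(h\pm\sigma)/2$. So $\nabla^2g_0$ takes values in a compact subset of $\mathcal K$.

This remains true for $g_1=g_0-\frac\eta2c^2|B|^2\chi(|\zeta|/2)$ if $\eta$ is small, where $\chi$ is a cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $g=\chi(\ln|\zeta|/\ln R)\,g_1$. Because $|g_1|+|\zeta||\nabla g_1|\leqslant C|\zeta|^2$, we have $\nabla^2g=\chi\nabla^2g_1+O(1/\ln R)$. By convexity, $\nabla^2g$ lies in a compact subset of $\mathcal K$ for a large $R$, which we fix.

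With $z=\zeta/(\varepsilon a)$ and $\tilde g(z)=(p+1)g(z)-z\cdot\nabla g(z)$, the Euclidean gradient and Hessian of $G$ are
\begin{equation}\label{F}
F=a^p\big[(\gamma^2+\varepsilon^2\tilde g(z))\mathbf e+\varepsilon\nabla g(z)\big],\qquad\nabla^2G=a^{p-1}\big[p\gamma^2\Pi_{\mathbf e}+\nabla^2g(z)+O(\varepsilon)\big].
\end{equation}
This gives (H1). If $z$ is in the support of $g$, then $\xi=a(\mathbf e+O(\varepsilon))$ and $\mathsf D=a^{p-1}(\gamma^2I+O(\varepsilon))$, so $\nabla^2G+\mathsf D>0$. Elsewhere $\nabla^2G\geqslant0$. By Lemma~\ref{hessian}, (H2) holds.
\end{proof}

We look for solutions to \eqref{cyl} of the form
\begin{equation}\label{ansatz}
v(t,\theta)=a(t)\mathbf e+\varepsilon\big(c(t),b(t)\theta\big),\qquad a=1+\varepsilon^2\alpha .
\end{equation}
Write $g(c,b)$ for $g(c,b\theta)$, which is even in $b$. By \eqref{F} and $\Delta_\theta\theta=-(n-1)\theta$, system \eqref{cyl} becomes
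\begin{equation}\label{reduced}
\begin{cases}
\alpha''=\varepsilon^{-2}\gamma^2(a-a^p)-a^p\,\tilde g(c/a,b/a),\\
c''=\gamma^2c-a^pg_c(c/a,b/a),\\
b''=(\gamma^2+n-1)b-a^pg_b(c/a,b/a).
\end{cases}
\end{equation}
This system is invariant under $t\mapsto-t$ and under $b\mapsto-b$. It is smooth in $(\varepsilon,m)$ up to $\varepsilon=0$. There, for $|(c,b)|\leqslant2$ and with $\omega=\sqrt{2\gamma}$, it reads
\begin{equation}\label{limit}
\alpha''=-\omega^2\alpha-\tilde g(c,b),\qquad c''=W'(c)+\eta cb^2,\qquad b''=(\rho^2+\eta c^2)b .
\end{equation}
We use the phase variables $X=(Z,Y)$, where $Z=(\alpha,\alpha',c,c')$ and $Y=(b,b')$. For all $(\varepsilon,m)$, the origin is an equilibrium with eigenvalues $\pm i\omega$, $\pm\lambda$, $\pm\rho$.

We use the classical unstable manifold theorem \cite[Chapter~IX]{H}. At an equilibrium of a smooth vector field there is a smooth locally invariant manifold $\mathcal W^u$, tangent to the sum of the eigenspaces with positive real part. The backward flow contracts it exponentially, and it depends smoothly on parameters that leave the linear part unchanged.

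\begin{lemma}\label{saddle}
Let the origin be an equilibrium of a smooth vector field whose linearization is diagonalizable over $\mathbb C$. If a solution stays in a sufficiently small neighborhood of the origin on $[t_1,t_2]$, then
\[
\dist(X(t_2),\mathcal W^u)\leqslant Ce^{(t_2-t_1)/10}|X(t_1)| .
\]
\end{lemma}

\begin{proof}
Split $X=(X^+,X^0)$ into the unstable and the remaining spectral components, and write $\mathcal W^u=\{X^0=\varphi(X^+)\}$. By invariance, $y=X^0-\varphi(X^+)$ satisfies $y'=A^0y+O(|X||y|)$, where $e^{tA^0}$ is bounded for $t\geqslant0$. Gronwall's inequality gives the result.
\end{proof}

\subsection{A homoclinic loop and its Jacobi fields}

\begin{lemma}\label{loop}
For every small $\varepsilon$ there is $m_\varepsilon$, in a fixed compact subset of $(0.99,1)$, for which \eqref{reduced} has an even solution $(\alpha_0,c_0,0)$ with $c_0>0$. Its phase curve satisfies $|X_0(t)|\leqslant Ce^{-\lambda|t|}$, uniformly in $\varepsilon$.
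\end{lemma}

\begin{proof}
In the invariant space $\{Y=0\}$ the unstable manifold is a curve. Consider its branch with $c>0$. For $\varepsilon=0$ it is given by
\[
c(t)=\frac1{1+\sqrt{1-m}\cosh\lambda t},\qquad\alpha(t)=-\int_{-\infty}^t\frac{\sin\omega(t-s)}\omega\,\tilde g(c(s),0)\ud s .
\]
Since $c'^2=2W(c)$, we have $\tilde g(c,0)=\frac12(\partial_t^2+\omega^2)(c^2)-\frac{p+3}2c'^2$. Integrating by parts and using $c'(0)=0$, we obtain
\[
\alpha'(0)=\frac{p+3}2\,J(m),\qquad J(m)=\int_0^\infty c'(t)^2\cos\omega t\ud t .
\]
Put $\sqrt{1-m}=2e^{-\lambda\ell}$ and let $\ell\to\infty$. Then $|c'(t)|\leqslant2\lambda e^{-\lambda|t-\ell|}$ for $t\geqslant0$, and $c'(\ell+s)^2\to\frac{\lambda^2}{16}\cosh^{-4}(\lambda s/2)$. The limit has a positive Fourier transform, because $1/\cosh$ does. Hence $J(m)=J_0\cos\omega\ell+o(1)$ with $J_0>0$. We can therefore fix $m_1<m_2$ in $(0.99,1)$ with $J(m_1)J(m_2)<0$.

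As $c''(0)<0$, for small $\varepsilon$ and $m\in[m_1,m_2]$ the branch still crosses $\{c'=0\}$ transversally. We take this crossing as time zero. The value $\alpha'(0)$ is continuous in $(\varepsilon,m)$, so it vanishes at some $m_\varepsilon\in[m_1,m_2]$. The corresponding solution is even. The uniform decay follows from the equation $c'=\lambda c+O(c^2)$ on the unstable curve.
\end{proof}

We restrict $\varepsilon$ to a sequence tending to zero along which $m_\varepsilon$ converges, so that $X_0$ tends to an even solution to \eqref{limit}. The set $\mathcal O=X_0(\R)\cup\{0\}$ is compact, and we call it the loop.

The unstable manifold $\mathcal W^u$ of the full system \eqref{reduced} is a graph over the variables $(c,b)$, symmetric under $Y\mapsto-Y$. Fix a large $T_0$ independent of $\varepsilon$. For small $\kappa$, let $X_\kappa$ be the solution whose value at time $-T_0$ is the point of $\mathcal W^u$ with $(c,b)=(c_0(-T_0),\kappa)$. By the symmetry, locally uniformly in $t$,
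\[
X_\kappa=X_0+(\kappa^2Z_2,\ \kappa Y_1)+O(\kappa^3).
\]
We write $b_1$ and $c_2$ for the corresponding components of $Y_1$ and $Z_2$. The variations $Y_1,Z_2$ tend to zero as $t\to-\infty$, and they solve
\begin{equation}\label{variations}
Y_1'=A_Y(t)Y_1,\qquad Z_2'=A_Z(t)Z_2+b_1^2\,q(t).
\end{equation}
Here $q$ is bounded, and $A_Y,A_Z$ differ by $O(e^{-\lambda|t|})$ from the linearizations at the origin. By Gronwall's inequality, their propagators from time $s$ to time $t\geqslant s$ are bounded by $Ce^{\rho(t-s)}$ and $Ce^{\lambda(t-s)}$, respectively. Since $2\rho<\lambda$, we get $|Y_1|\leqslant Ce^{\rho t}$ and $|Z_2|\leqslant Ce^{\lambda t}$ for $t\geqslant0$.

\begin{lemma}\label{melnikov}
For small $\varepsilon$, the limits $N=\lim_{t\to\infty}e^{-\rho t}b_1$ and $M=\lim_{t\to\infty}e^{-\lambda t}c_2$ exist and are positive.
\end{lemma}

\begin{proof}
For $t\geqslant0$, \eqref{variations} gives $b_1''-\rho^2b_1=O(e^{(\rho-\lambda)t})$ and $c_2''-\lambda^2c_2=O(e^{2\rho t})$, uniformly in $\varepsilon$. By variation of constants, both limits exist uniformly in $\varepsilon$, and $e^{-\lambda t}c_2'\to\lambda M$. It therefore suffices to treat $\varepsilon=0$, where
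\[
b_1''=(\rho^2+\eta c_0^2)b_1,\qquad c_2''=W''(c_0)c_2+\eta c_0b_1^2 .
\]
Since $b_1(-\infty)=0$ and $b_1(-T_0)=1$, we have $b_1'\geqslant\rho b_1>0$. Thus $N>0$. Next,
\[
(c_0'c_2'-c_0''c_2)'=\eta c_0c_0'b_1^2 .
\]
Let $A=\lim_{t\to\infty}e^{\lambda t}c_0>0$. Integration over $\R$ gives $2\lambda^2AM=\eta\int_\R c_0^2b_1b_1'\ud t>0$.
\end{proof}

From now on $\varepsilon$ is fixed, and constants may depend on it. We take it so small that all components of \eqref{ansatz} lie in $[\frac12,2]$ whenever $\dist(X,\mathcal O)\leqslant1$.

\subsection{Passages near the equilibrium}

\begin{lemma}\label{passage}
There exist $\kappa_0,C>0$ with the following property. If $0<\kappa\leqslant\kappa_0$ and $X$ solves \eqref{reduced} with $|X(0)-X_\kappa(0)|\leqslant\kappa^3$, then there are $L$ and $\kappa'\geqslant2\kappa$ such that
\[
\Big|L-\frac2\lambda\ln\frac1\kappa\Big|\leqslant C,\qquad C^{-1}\kappa^\vartheta\leqslant\kappa'\leqslant C\kappa^\vartheta,\qquad|X(L)-X_{\kappa'}(0)|\leqslant(\kappa')^3 .
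\]
Moreover, on $[0,L]$ we have $\dist(X,\mathcal O)\leqslant1$, $|Y|\leqslant C\kappa^\vartheta$ and $|Z(t)|\leqslant C(e^{-\lambda t}+e^{-\lambda(L-t)})$.
\end{lemma}

\begin{proof}
Put $d(t)=\kappa^2e^{\lambda t}$ and define $t_*$ by $d(t_*)=\delta$. The small constant $\delta$ is chosen first, and $\kappa_0$ afterwards.

\noindent{\bf Step 1:} On $[0,t_*]$, with $C$ independent of $\delta$ and $\kappa$,
\begin{equation}\label{expansion}
|Y-\kappa Y_1|\leqslant C\kappa e^{\rho t}d,\qquad|Z-Z_0-\kappa^2Z_2|\leqslant C(\kappa d+d^2).
\end{equation}

Let $z=Z-Z_0$. By parity in $Y$,
\[
Y'=A_YY+O(|z||Y|+|Y|^3),\qquad z'=A_Zz+b^2q+O(|z|^2+|Y|^4).
\]
Let $C_1=2\sup_{t\geqslant0}(e^{-\rho t}|Y_1|+e^{-\lambda t}|Z_2|)$. Consider the largest initial interval in $[0,t_*]$ on which $|Y|\leqslant C_1\kappa e^{\rho t}$ and $|z|\leqslant C_1d$. Since $\kappa^2e^{2\rho t}\leqslant d$, the remainder in the first equation is $O(\kappa e^{\rho t}d)$ there. The initial errors are $O(\kappa^3)$, so variation of constants gives the first bound in \eqref{expansion}. This bound implies $b^2-\kappa^2b_1^2=O(d^2)$. The remainder in the second equation is also $O(d^2)$, and the second bound follows in the same way. For small $\delta$ and $\kappa$, \eqref{expansion} strictly improves the two assumed inequalities. Hence the interval is all of $[0,t_*]$.

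\noindent{\bf Step 2:} The point $X(t_*)$ is close to $\mathcal W^u$.

We have $\kappa e^{\rho t_*}=\delta^{\rho/\lambda}\kappa^\vartheta$. By \eqref{expansion} and Lemma~\ref{melnikov}, as $\kappa\to0$,
\begin{equation}\label{exit}
c(t_*)=\delta\big(M+O(\delta)+o(1)\big),\qquad b(t_*)=\delta^{\rho/\lambda}\kappa^\vartheta\big(N+O(\delta)+o(1)\big).
\end{equation}
On $[t_*/2,t_*]$ we have $|X|\leqslant C\delta$. Also $|X(t_*/2)|=O(\kappa+\kappa^{1-\rho/\lambda})=o(\kappa^{1/2})$ for fixed $\delta$. Since $e^{t_*/20}\leqslant\kappa^{-1/21}$, Lemma~\ref{saddle} provides $P\in\mathcal W^u$ with $|X(t_*)-P|\leqslant\kappa^{1/4}$. As $\vartheta<1/4$, the coordinates of $P$ satisfy \eqref{exit} too. We now regard $\delta$ as fixed.

\noindent{\bf Step 3:} Conclusion.

Let $I\subset(-\infty,-T_0)$ be the compact interval on which $c_0\in[M\delta/2,2M\delta]$. There $c_0'>0$. Also $b_1>0$, because $\{b=0\}$ is invariant in $\mathcal W^u$. Hence $(s,\kappa')\mapsto X_{\kappa'}(s)$ is a chart of $\mathcal W^u$ around $X_0(I)$, in which $b$ is comparable to $\kappa'$. By \eqref{exit}, $P=X_{\kappa'}(s)$ with $s\in I$ and $\kappa'$ comparable to $\kappa^\vartheta$.

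Set $L=t_*-s$. On $[t_*,L]$, which has bounded length, $X$ stays within $C\kappa^{1/4}$ of $X_{\kappa'}(\cdot-L)$. Since $3\vartheta<1/4$, this error is at most $(\kappa')^3$ for small $\kappa$. The remaining assertions follow from this and from Step~1.
\end{proof}

\begin{proposition}\label{orbit}
System \eqref{reduced} has a solution on $[0,\infty)$ with $\dist(X,\mathcal O)\leqslant1$ and $Y(t)\to0$, for which there are times $t_j\to\infty$ such that
\[
X(t_j)\to X_0(0),\qquad\frac{t_j}{t_{j+1}}\to\vartheta,\qquad|Z(t)|\leqslant C\big(e^{-\lambda(t-t_j)}+e^{-\lambda(t_{j+1}-t)}\big)\quad\text{on }[t_j,t_{j+1}].
\]
\end{proposition}

\begin{proof}
Start from $X_\kappa$ with $\kappa$ very small, and apply Lemma~\ref{passage} repeatedly. The parameter at least doubles at each step. Keep the parameters that do not exceed $\kappa_0$, and number them backwards as $\kappa_1>\kappa_2>\cdots$. Translate time so that they occur at $0=-t_1>-t_2>\cdots$. Then $C\kappa_1^\vartheta>\kappa_0$, and
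\[
\kappa_{j+1}\leqslant\frac{\kappa_j}2,\qquad\ln\kappa_j=\vartheta\ln\kappa_{j+1}+O(1),\qquad t_{j+1}-t_j=\frac2\lambda\ln\frac1{\kappa_{j+1}}+O(1).
\]
For each fixed $j$, these relations bound $1/\kappa_j$ and $t_j$ independently of $\kappa$. The number of steps therefore tends to infinity as $\kappa\to0$. A diagonal argument gives a solution on $(-\infty,0]$ with infinite sequences $\kappa_j,t_j$ that obey the same relations and the bounds of Lemma~\ref{passage}. In particular $(t_j-t_{j-1})/(t_{j+1}-t_j)\to\vartheta$, and so $t_j/t_{j+1}\to\vartheta$. It remains to reverse time, which preserves \eqref{reduced} and the loop.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $v$ be given by \eqref{ansatz} and Proposition~\ref{orbit}. Then $u(x)=|x|^{-\gamma}v(-\ln|x|,x/|x|)$ solves \eqref{S}, and $\frac12\leqslant|x|^\gamma u_i\leqslant2$.

Suppose that a solution $V$ to \eqref{ODE} satisfies $\sup_\theta|v(t,\theta)-V(t)|\to0$. Write
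\[
V=(1+\varepsilon^2\tilde\alpha)\mathbf e+\varepsilon(\tilde c,\tilde B),\qquad\tilde X=(\tilde\alpha,\tilde\alpha',\tilde c,\tilde c',\tilde B,\tilde B').
\]
The equations for $\tilde X$ are those in \eqref{reduced}, with the vector $\tilde B$ in place of $b$ and without the term $n-1$. They admit the same loop $\mathcal O$. Their eigenvalues at the origin are $\pm\lambda$, $\pm i\omega$ and $\pm i\sqrt{h-\gamma^2}$. So the stable manifold is a curve, and its branch with $\tilde c>0$ lies on $\mathcal O$.

Since second derivatives are bounded, interpolation gives $\tilde X-(Z,0)\to0$. Fix a large $T_1$ and set $I_j=[t_j+T_1,t_{j+1}-T_1]$. By Proposition~\ref{orbit}, for large $j$ the solution $\tilde X$ stays on $I_j$ in a ball around the origin, which is as small as we wish. Moreover, $\tilde X(t_j+T_1)\to X_0(T_1)$ and $|I_j|\geqslant25t_j$.

\noindent{\bf Claim 1:} $\dist(\tilde X(t_j+T_1),\mathcal O)\leqslant Ce^{-23t_j}$.

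At the midpoints of the intervals $I_j$, we have $\tilde X\to0$. Hence $\mathcal P(V)=\mathcal P(\mathbf e)$. Expanding this identity at the origin gives
\[
\varepsilon^2(\tilde\alpha'^2+\omega^2\tilde\alpha^2)+|\tilde B'|^2+(h-\gamma^2)|\tilde B|^2+\tilde c'^2=\lambda^2\tilde c^2+O(|\tilde X|^3).
\]
Thus $|\tilde X|\leqslant C|\tilde c|$ on $I_j$. By \eqref{g}, $\tilde c''=(\lambda^2+O(|\tilde X|))\tilde c$, and the coefficient is at least $4$ on $I_j$. By the maximum principle, $|\tilde c|\leqslant Ce^{-|I_j|}$ at the midpoint of $I_j$, and the same bound then holds for $|\tilde X|$. Apply Lemma~\ref{saddle} in reversed time on the first half of $I_j$. It shows that $\tilde X(t_j+T_1)$ is within $Ce^{-19|I_j|/20}$ of the stable curve. Since these points converge to $X_0(T_1)$, the relevant branch lies on $\mathcal O$.

\noindent{\bf Claim 2:} $\tilde X(\bar t)\in\mathcal O$ for a fixed large $\bar t$.

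On $[\bar t,t_j+T_1]$, compare $\tilde X$ with the solution on $\mathcal O$ provided by Claim~1. Both stay in a fixed compact convex set on which the vector field is Lipschitz. In a norm adapted to the linearization at the origin, their distance grows backwards in time at rate at most $3$ while both are in a small ball around the origin. The total time during which one of them is outside this ball is $O(j)=o(t_j)$. Therefore
\[
\dist(\tilde X(\bar t),\mathcal O)\leqslant Ce^{-23t_j+3t_j+o(t_j)}\to0 .
\]

By Claim~2, $\tilde X(t)\to0$ as $t\to\infty$. This contradicts $\tilde c(t_j)\to c_0(0)>0$, and Theorem~\ref{thm2} is proved. \qed

\section{Final considerations}

Three questions are not answered here.

\smallskip
\noindent{\bf The convexity hypothesis.} In dimension four, (H2) enters only through \eqref{small}. Without it, the bound $\sqrt{n(n-2)/2}$ for the exponents at a constant solution equals $2$. We do not know whether Theorem~\ref{thm1} survives in this borderline situation.

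\smallskip
\noindent{\bf Schr\"odinger systems in higher dimensions.} The potential in Theorem~\ref{thm2} is not of the form that gives \eqref{NLS}. For that particular family, our results do not decide the case $n\geqslant5$.

\smallskip
\noindent{\bf Entire models.} One may ask whether $u$ is also asymptotic to a nonnegative radial solution defined in all of $\R^n\setminus\{0\}$. Under the hypotheses of Theorem~\ref{thm1}, this is now a question about \eqref{ODE} alone.

\end{document}
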